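\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prob}{Problem}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\DeclareMathOperator{\cirr}{cr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Zr}{Z^{\mathrm{reg}}}

\begin{document}

\title{Isoperimetric inequalities for zonotopes without symmetrization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jo\'os and L\'angi (Mathematika 69, 2023) extended Shephard's decomposition of a zonotope to its parallel bodies. They went on to show that, at fixed volume, cubes and regular rhombic dodecahedra minimize all intrinsic volumes and the circumradius among zonotopes in $\R^d$ with $d$ and $d+1$ generators, respectively. We give short proofs of both theorems. The inequalities follow from an identity for principal minors, the Cauchy--Schwarz inequality and the AM--GM inequality. The decomposition is read off from a least squares problem, with no induction and no general position assumption. The argument also identifies all minimizers of the circumradius, which answers a question of the same authors.
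\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A \emph{zonotope} is a Minkowski sum of finitely many segments in $\R^d$. The simplest full-dimensional ones are the \emph{parallelotopes}, with $d$ generators, and the \emph{rhombic dodecahedra}, with $d+1$. Shephard \cite{Shephard} showed that every zonotope is tiled by parallelotopes, one for each basis among its generators, so that its volume is a sum of absolute values of determinants. The corresponding formula for the other intrinsic volumes can be found in the paper \cite{BM} of Brazitikos and McIntyre.

Extremal problems for zonotopes with few generators have received much attention. Bezdek \cite{Bezdek} minimized the intrinsic volumes of rhombic dodecahedra of given inradius. For three-dimensional parallelohedra of given volume, the least mean width was found by L\'angi \cite{Langi}, and the least surface area by Hales and Song \cite{HS} and by Cesaroni and Novaga \cite{CN}. The least circumradius of a zonotope generated by $d+1$ unit vectors was determined by Pinasco \cite{Pinasco} and by Jiang, Lim and Parvatikar \cite{JLP}.

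This note concerns the theorem of Jo\'os and L\'angi \cite[Theorem 3]{JL} that, among parallelotopes or rhombic dodecahedra of given volume, the regular ones have the smallest intrinsic volumes and circumradius. Their proof passes to an extremal problem for simplices. It needs the existence of a minimizer, a strict convexity lemma for shadow systems, Steiner symmetrization and, for the circumradius, a second minimization among the minimizers. Hales and Song \cite[Theorem 3.1]{HS} reproved the case of surface area, by means of reciprocal frames and a weighted simplex inequality based on the matrix-tree theorem. We know of no other proof for rhombic dodecahedra.

Our proof uses none of these tools. We pair the generators of the given zonotope with those of the regular one. This bounds every quantity in question from below by an elementary symmetric function of the eigenvalues of a single $d\times d$ matrix, which can be made positive definite with determinant $1$.

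The separate steps have precedents. Polar decomposition followed by the Cauchy--Schwarz and AM--GM inequalities is the classical way to compare a convex body with its linear images; see \cite{Petty, GM} and \cite[Section 4]{HS}. Principal minors of a Gram matrix are used for sums of \emph{squared} volumes in \cite{BM} and \cite[Theorem 7]{JL}. Our orientation of the generators is the one used in \cite{JL, HS}, and averages over balanced sign vectors occur in \cite[Theorem 5]{JL} and \cite{Pinasco}. What we add is the pairing, which works although a rhombic dodecahedron is in general not an affine image of the regular one.

In Section~\ref{sec:prelim} we give a direct proof of the decomposition theorem \cite[Theorem 1]{JL}, from which the formula for the intrinsic volumes is derived in that paper. Section~\ref{sec:iso} contains the proof of the isoperimetric theorem. In Section~\ref{sec:remarks} we settle the equality case for the circumradius, asked for in \cite[Problem 1]{JL}. The other extremal problems of \cite{JL}, including the asymptotic ones, are not considered here.

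\section{Preliminaries}\label{sec:prelim}

Let $d\geq 2$. We write $o$ for the origin, $\BB^d$ for the closed unit ball, $\Sph^{d-1}$ for its boundary and $\kappa_d$ for its volume, with $\kappa_0=1$. The intrinsic volumes of a compact convex set $K$ are defined by Steiner's formula
\[
V_d(K+t\BB^d)=\sum_{k=0}^d \kappa_{d-k}V_k(K)t^{d-k},
\]
and $\cirr(K)$ stands for its circumradius.

Up to translation, a zonotope has the form $Z=\sum_{i=1}^n[o,p_i]=P[0,1]^n$, where $P$ is the $d\times n$ matrix with columns $p_1,\ldots,p_n$. Zero columns are allowed. Since $Z$ is a translate of the $o$-symmetric set $\frac12P[-1,1]^n$,
\begin{equation}\label{eq:cr}
2\cirr(Z)=\max\left\{|P\varepsilon| : \varepsilon\in\{-1,1\}^n\right\}.
\end{equation}
For $I\subseteq\{1,\ldots,n\}$, let $L_I$ be the linear hull of the vectors $p_i$, $i\in I$, let $p_I$ be their wedge product in increasing order of the indices, and let $Z_I=\sum_{i\in I}[o,p_i]$. We call $I$ \emph{independent} if these vectors are linearly independent. This includes $I=\emptyset$, for which $Z_I=\{o\}$ and $p_I=1$. Wedge products carry the usual inner product, $\langle p_I,q_I\rangle=\det(\langle p_i,q_j\rangle)_{i,j\in I}$, so $|p_I|$ is the $|I|$-dimensional volume of $Z_I$. A \emph{decomposition} of a set is a finite family of compact convex sets with disjoint interiors whose union is that set.

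\begin{thm}[Jo\'os, L\'angi]\label{thm:dec}
For every independent set $I$ one can choose a decomposition $\mathcal{B}_I$ of the ball $\BB^d\cap L_I^\perp$ in the space $L_I^\perp$, and a translate $X_{I,B}$ of $Z_I$ for every $B\in\mathcal{B}_I$, so that the following hold.
\begin{enumerate}
\item Each $B\in\mathcal{B}_I$ is the convex hull of $o$ and a compact, spherically convex subset of $\Sph^{d-1}\cap L_I^\perp$, and has dimension $d-|I|$.
\item For every $t\geq0$, the sets $X_{I,B}+tB$ form a decomposition of $Z+t\BB^d$.
\end{enumerate}
\end{thm}

For $t>0$ all pieces are $d$-dimensional. For $t=0$ and $\dim Z=d$, omitting the lower-dimensional pieces gives Shephard's theorem.

In \cite{JL}, Theorem~\ref{thm:dec} is proved by induction for generators in general position, and the other cases are referred to a limit argument. We construct the pieces explicitly by combining two familiar devices: the nearest point map, as in the usual proof of Steiner's formula \cite{Schneider}, and the choice of an extreme point in each fiber of $P$, as in the construction of regular zonotopal tilings \cite{BS, BBY}. Below, $\prec$ is the lexicographic order on $\R^n$.

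\begin{proof}
Let $I$ be independent. Remove from $L_I^\perp$ the hyperplanes $p_j^\perp$ with $p_j\notin L_I$, and the coordinate hyperplanes not containing $L_I^\perp$. Call the components of the remaining set the \emph{cells} of $I$. They are convex cones, open in $L_I^\perp$, and each lies in an orthant; if $|I|=d$, the only cell is $\{o\}$. Set $D_I=\{j\notin I : p_j\in L_I\}$. For $j\in D_I$, let $w_j$ be the unique vector in $\ker P$ that is supported in $I\cup\{j\}$ and has $j$th coordinate $1$.

For a cell $C$ of $I$, let $F_{I,C}$ be the relatively open face of $[0,1]^n$ on which $0<\lambda_i<1$ for $i\in I$, while for $j\notin I$
\begin{equation}\label{eq:rule}
\lambda_j=\begin{cases}
1, & \text{if $\langle p_j,\cdot\rangle>0$ on $C$, or if $j\in D_I$ and $w_j\prec o$},\\
0, & \text{otherwise}.
\end{cases}
\end{equation}
We show that the open convex sets $PF_{I,C}+C$ are disjoint and that their union is dense in $\R^d$. For $x\in\R^d$, let $\lambda(x)$ be the lexicographically first minimizer of $|x-P\lambda|$ over $\lambda\in[0,1]^n$, which exists by compactness.

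\emph{Disjointness.} Let $x=P\lambda+u$ with $\lambda\in F_{I,C}$ and $u\in C$, and let $\lambda+\delta$ be any point of the cube. By \eqref{eq:rule}, we have $\delta_j\langle p_j,u\rangle\leq0$ for all $j$, and $\delta_jw_j\succeq o$ for all $j\in D_I$. Hence
\[
|x-P(\lambda+\delta)|^2=|u|^2-2\sum_{j=1}^n\delta_j\langle p_j,u\rangle+|P\delta|^2\geq|u|^2.
\]
In case of equality, $\delta$ lies in $\ker P$ and is supported in $I\cup D_I$. As $I$ is independent, this gives $\delta=\sum_{j\in D_I}\delta_jw_j\succeq o$. Thus $\lambda=\lambda(x)$ and $\dist(x,Z)=|u|$. In particular, $x$ determines $\lambda$ and $u$, and with them $I$ and $C$.

\emph{Density.} Given $x$, set $\lambda=\lambda(x)$, $u=x-P\lambda$ and $I=\{i:0<\lambda_i<1\}$. Varying one coordinate of $\lambda$ shows that $\lambda_j=1$ if $\langle p_j,u\rangle>0$, and $\lambda_j=0$ if $\langle p_j,u\rangle<0$. In particular, $u\in L_I^\perp$. Moreover, no vector $w\in\ker P$ with $w\prec o$ satisfies $\lambda+w\in[0,1]^n$. Since the coordinates in $I$ can be moved in both directions, it follows that $I$ is independent, and that for $j\in D_I$ we have $w_j\succ o$ if $\lambda_j=0$, and $-w_j\succ o$ if $\lambda_j=1$. So if $u$ lies in a cell $C$ of $I$, then \eqref{eq:rule} holds and $x\in PF_{I,C}+C$. Otherwise $u$ lies in one of finitely many proper subspaces $H$ of $L_I^\perp$, and $x\in\sum_{j\notin I}\lambda_jp_j+L_I+H$. Such points $x$ are covered by finitely many hyperplanes.

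Consequently, the closures $X+\overline{C}$, where $X=P\overline{F_{I,C}}$ is a translate of $Z_I$, cover $\R^d$ and have disjoint interiors. By continuity, $\dist(z+u,Z)=|u|$ for all $z\in X$ and $u\in\overline{C}$. Therefore $X+\overline{C}$ meets $Z+t\BB^d$ exactly in $X+tB$, where $B=\overline{C}\cap\BB^d$. These sets $X$ and $B$ have the required properties.
\end{proof}

The pieces belonging to a $k$-element set $I$ have total volume $|p_I|\kappa_{d-k}t^{d-k}$. This gives the known formula \cite{BM, JL} for the intrinsic volumes.

\begin{cor}\label{cor:formula}
For $0\leq k\leq d$, we have $V_k(Z)=\sum_{|I|=k}|p_I|$.
\end{cor}

\begin{rem}
The next section needs only \eqref{eq:cr} and Corollary~\ref{cor:formula}, and the following standard induction gives the latter without Theorem~\ref{thm:dec}. We may assume that $p_n\neq o$. By Fubini's theorem, $V_d(K+[o,p_n])=V_d(K)+|p_n|V_{d-1}(\pi K)$ for every compact convex set $K$, where $\pi$ is the orthogonal projection onto $p_n^\perp$. Taking $K=Z'+t\BB^d$ with $Z'=\sum_{i<n}[o,p_i]$ and comparing coefficients, we get $V_k(Z)=V_k(Z')+|p_n|V_{k-1}(\pi Z')$. Since $|p_n|\,|\bigwedge_{i\in I}\pi p_i|=|p_I\wedge p_n|$, the formula follows by induction on $n$, in all dimensions at once.
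\end{rem}

\section{Isoperimetric inequalities for zonotopes generated by $d$ or $d+1$ segments}\label{sec:iso}

From now on, $n\in\{d,d+1\}$. If $n=d$, let $\Zr$ be a cube. If $n=d+1$, let $\Zr$ be a \emph{regular rhombic dodecahedron}, that is, a zonotope generated by the vertices of a regular simplex centered at $o$.

\begin{thm}[Jo\'os, L\'angi]\label{thm:main}
Let $Z\subset\R^d$ be a zonotope generated by at most $n$ segments, with $V_d(Z)=V_d(\Zr)$, and let $1\leq k\leq d-1$. Then
\[
V_k(Z)\geq V_k(\Zr)\qquad\text{and}\qquad\cirr(Z)\geq\cirr(\Zr).
\]
The first inequality is an equality if and only if $Z$ is congruent to $\Zr$.
\end{thm}

Let $\one=(1,\ldots,1)^T\in\R^n$. Let $Q$ be a $d\times n$ matrix whose rows form an orthonormal basis of $\R^n$ if $n=d$, and of $\one^\perp$ if $n=d+1$. Then $QQ^T=\Id$, and the Gram matrix $Q^TQ$ of the columns $q_1,\ldots,q_n$ is $\Id$ or $\Id-\frac1n\one\one^T$, respectively. After applying a similarity, we may therefore take $\Zr=Q[0,1]^n$.

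For a square matrix $M$, let $\sigma_k(M)$ be the sum of its principal $k\times k$ minors, which is the $k$th elementary symmetric function of its eigenvalues.

\begin{lem}\label{lem:pair}
Let $P$ be any $d\times n$ matrix, $Z=P[0,1]^n$ and $M=PQ^T$. Then, for $1\leq k\leq d$,
\[
\frac{V_k(Z)}{V_k(\Zr)}\geq\frac{|\sigma_k(M)|}{\binom dk}
\qquad\text{and}\qquad
\frac{\cirr(Z)}{\cirr(\Zr)}\geq\frac{\tr M}{d}.
\]
\end{lem}

\begin{proof}
The numbers $\langle p_I,q_I\rangle$ are the principal minors of $Q^TP$, and this matrix has the same nonzero eigenvalues as $PQ^T$, counted with multiplicity. By symmetry, all $q_I$ with $|I|=k$ have the same length $c_k>0$. So Corollary~\ref{cor:formula} and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:pair}
c_kV_k(Z)=\sum_{|I|=k}|p_I||q_I|\geq\Bigl|\sum_{|I|=k}\langle p_I,q_I\rangle\Bigr|=|\sigma_k(M)|.
\end{equation}
For $P=Q$ this is the equality $c_kV_k(\Zr)=\binom dk$, and the first claim follows.

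Let $R=2\cirr(\Zr)$, and let $\mathbb{E}$ denote the average over the set $\mathcal{E}$ of all $\varepsilon\in\{-1,1\}^n$ with $|Q\varepsilon|=R$. If $n=d$, then $\mathcal{E}$ contains all sign vectors, and $\mathbb{E}\,\varepsilon\varepsilon^T=\Id$. If $n=d+1$, then $\mathcal{E}$ is invariant under permutations of the coordinates, so $\mathbb{E}\,\varepsilon\varepsilon^T$ has the form $\alpha\Id+\beta\one\one^T$, while $Q\one=o$. In both cases $(\mathbb{E}\,\varepsilon\varepsilon^T)Q^T=\alpha Q^T$ for some number $\alpha$, whence $\mathbb{E}\langle P\varepsilon,Q\varepsilon\rangle=\alpha\tr M$. Taking $P=Q$ shows that $\alpha=R^2/d$. By \eqref{eq:cr} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:paircr}
2\cirr(Z)\,R\geq\mathbb{E}\langle P\varepsilon,Q\varepsilon\rangle=R^2\,\frac{\tr M}{d},
\end{equation}
which is the second claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
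Write $Z=P[0,1]^n$ and $M=PQ^T$. We may assume that the numbers $\langle p_I,q_I\rangle$ with $|I|=d$ are all nonnegative or all nonpositive. Indeed, for $n=d$ there is only one. For $n=d+1$, let $a_i$ be the one with $i\notin I$. Replacing $p_i$ by $-p_i$ translates $Z$ and changes the sign of every $a_j$ with $j\neq i$. Doing this for each of the $m$ indices $i$ for which initially $a_i<0$ turns every $a_j$ into $(-1)^m|a_j|$.

As $\bigwedge^d\R^d$ is one-dimensional, \eqref{eq:pair} is now an equality for $k=d$, so
\[
|\det M|=V_d(Z)/V_d(\Zr)=1.
\]
Applying an orthogonal map $U$ to $Z$ replaces $M$ by $UM$. By polar decomposition, we may thus assume that $M$ is symmetric and positive definite, with determinant $1$. The products of $k$ of its eigenvalues then have geometric mean $1$, so the AM--GM inequality gives
\[
\sigma_k(M)\geq\binom dk,\qquad\text{and likewise}\qquad\tr M\geq d.
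\]
Both inequalities of the theorem follow from Lemma~\ref{lem:pair}.

Suppose that $V_k(Z)=V_k(\Zr)$. Then all products of $k$ eigenvalues are equal, and as $1\leq k<d$, we get $M=\Id$, that is, $(P-Q)Q^T=0$. For $n=d$ this means that $P=Q$. For $n=d+1$ it means that there is a vector $v$ with $p_i=q_i+v$ for all $i$. Equality in \eqref{eq:pair} makes $p_I$ a multiple of $q_I$ whenever $|I|=k$. Hence, choosing any $i\in I$,
\[
q_I\wedge v=p_I\wedge v=p_I\wedge p_i-p_I\wedge q_i=0.
\]
So $v$ lies in the span of any $k$ of the basis vectors $q_1,\ldots,q_d$. Therefore $v=o$, and again $P=Q$. The converse is clear.
\end{proof}

\section{Remarks and open problems}\label{sec:remarks}

Problem 1 of \cite{JL} asks whether the regular rhombic dodecahedron is the only minimizer of the circumradius in Theorem~\ref{thm:main}. It is when $d$ is even, and it is not when $d$ is odd. To state this precisely, we keep $\Zr=Q[0,1]^n$ and set $s(\varepsilon)=\sum_i\varepsilon_i$ and $Z(v)=\sum_{i=1}^n[o,q_i+v]$. The zonotopes $Z(v)$ come from the proof of \cite[Theorem 5]{JL}, where it is observed that for odd $d$ and small $v$ they have the circumradius of $\Zr$.

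\begin{cor}
If $n=d$ or $d$ is even, then $\Zr$ is, up to congruence, the only minimizer of the circumradius in Theorem~\ref{thm:main}. If $n=d+1$ and $d$ is odd, then the minimizers are, up to congruence, the zonotopes $Z(v)$ with $v$ in
\[
W=\left\{v\in\R^d : |Q\varepsilon+s(\varepsilon)v|\leq\sqrt n\ \text{ for all }\varepsilon\in\{-1,1\}^n\right\}.
\]
In this case $W$ is a neighborhood of $o$, and $Z(v)$ is not regular for $v\in W\setminus\{o\}$.
\end{cor}

\begin{proof}
Let $Z$ be a minimizer, positioned as in the proof of Theorem~\ref{thm:main}. Then $\tr M=d$, so $M=\Id$. This settles the case $n=d$. For $n=d+1$ it gives $p_i=q_i+v$ for some $v$, and we have
\[
P\varepsilon=Q\varepsilon+s(\varepsilon)v,\qquad |Q\varepsilon|^2=n-s(\varepsilon)^2/n.
\]
Equality in \eqref{eq:paircr} forces $P\varepsilon=Q\varepsilon$ on $\mathcal{E}$. If $d$ is even, then $s=\pm1$ on $\mathcal{E}$, and hence $v=o$.

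Let $d$ be odd. Then $R=\sqrt n$, and $v\in W$ means that $\cirr(Z(v))\leq\cirr(\Zr)$. So every minimizer has the stated form. Conversely, let $v\in W$. The matrix $M$ of $Z(v)$ is $\Id$, so $V_d(Z(v))\geq V_d(\Zr)$ by Lemma~\ref{lem:pair}. If this were strict, a smaller homothetic copy of $Z(v)$ would violate Theorem~\ref{thm:main}. Thus $Z(v)$ is a minimizer. If it is regular, then \eqref{eq:pair} is an equality for $k=1$, which gives $v=o$ as before. Finally, the inequalities defining $W$ hold for all $v$ if $s(\varepsilon)=0$, and are strict at $v=o$ otherwise.
\end{proof}

The assumption $n\leq d+1$ gave us both the symmetry of $Q$ and the freedom to match the signs of the maximal minors of $P$ and $Q$. With more generators the signs cannot in general be matched, and our argument does not answer the following.

\begin{prob}
For $d\geq3$ and $1\leq k\leq d-1$, find the zonotopes of unit volume in $\R^d$, generated by $d+2$ segments, whose $k$th intrinsic volume is minimal.
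\end{prob}

\begin{thebibliography}{99}

\bibitem{BBY} S. Backman, M. Baker and C. H. Yuen, \emph{Geometric bijections for regular matroids, zonotopes, and Ehrhart theory}, Forum Math. Sigma \textbf{7} (2019), e45.

\bibitem{Bezdek} K. Bezdek, \emph{On rhombic dodecahedra}, Beitr\"age Algebra Geom. \textbf{41} (2000), 411--416.

\bibitem{BS} L. J. Billera and B. Sturmfels, \emph{Fiber polytopes}, Ann. of Math. \textbf{135} (1992), 527--549.

\bibitem{BM} S. Brazitikos and F. McIntyre, \emph{Vector-valued Maclaurin inequalities}, arXiv:2102.05900.

\bibitem{CN} A. Cesaroni and M. Novaga, \emph{The truncated octahedron minimizes surface area among parallelohedra of equal volume}, arXiv:2609.02384.

\bibitem{GM} A. A. Giannopoulos and V. D. Milman, \emph{Extremal problems and isotropic positions of convex bodies}, Israel J. Math. \textbf{117} (2000), 29--60.

\bibitem{HS} T. Hales and L. Song, \emph{The truncated octahedral conjecture}, arXiv:2609.00997.

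\bibitem{JLP} Z. Jiang, J. Lim and S. Parvatikar, \emph{Unbalancing unit vectors}, arXiv:2609.31389.

\bibitem{JL} A. Jo\'os and Z. L\'angi, \emph{Isoperimetric problems for zonotopes}, Mathematika \textbf{69} (2023), 508--534; arXiv:2206.03204.

\bibitem{Langi} Z. L\'angi, \emph{An isoperimetric problem for three-dimensional parallelohedra}, Pacific J. Math. \textbf{316} (2022), 169--181.

\bibitem{Petty} C. M. Petty, \emph{Surface area of a convex body under affine transformations}, Proc. Amer. Math. Soc. \textbf{12} (1961), 824--828.

\bibitem{Pinasco} D. Pinasco, \emph{Large signed sums of unit vectors: the first linearly dependent case}, arXiv:2609.21101.

\bibitem{Schneider} R. Schneider, \emph{Convex Bodies: The Brunn--Minkowski Theory}, 2nd ed., Cambridge University Press, Cambridge, 2014.

\bibitem{Shephard} G. C. Shephard, \emph{Combinatorial properties of associated zonotopes}, Canad. J. Math. \textbf{26} (1974), 302--321.

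\end{thebibliography}

\end{document}
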